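\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eff}{\mathrm{hom}}
\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Neumann's series and a sharp Sobolev range]{Double-layer potentials,
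Neumann's series and a sharp Sobolev range on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a bounded Lipschitz domain with connected boundary, Neumann's series for
the double-layer potential converges in the energy space $H^{1/2}$. Kenig's
conjecture that it converges in $L^2$ has recently been disproved. We study
the problem on the whole scale $H^s$, $0\le s\le1$, for the Laplace equation
and for the Lam\'e system of elasticity. Modulo constants or rigid motions,
the spectrum of the double-layer operator on $H^s$ is shown to lie in a lens
which does not depend on the domain. Consequently the series always converges
for $1/4\le s\le 3/4$. For the Lam\'e system this solves the problem
completely: in every dimension $d\ge3$, for all Lam\'e moduli and for every
$s$ outside of $[1/4,3/4]$, we construct a Lipschitz domain on which the
series diverges. As an application, we show that solutions of transmission
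problems with a non-real contrast $k$ have $3/2-|\arg k|/(2\pi)$ derivatives
in $L^2_{\loc}$, and that this exponent is optimal for elasticity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Double-layer potentials}
Let $\Omega\subset\RR^d$ be a bounded Lipschitz domain with connected
boundary $\Gamma$, outer unit normal $\nu$ and surface measure $\sigma$. We
consider the equation
\[
\dv L\eps(u)=0
\]
in two cases. In the \textit{harmonic case} we have $d\ge2$, the function $u$
is scalar, $\eps(u)=\nabla u$, and $L$ is the identity. In the
\textit{elastic case} we have $d\ge3$, $u$ is a vector field,
$\eps(u)=\sym\nabla u$ is its strain, and
\begin{equation}\label{E:Lame}
L\xi=\lambda(\tr\xi)I+2\mu\xi,\qquad \mu>0,\quad d\lambda+2\mu>0.
\end{equation}
The solutions of $\eps(u)=0$ form a finite-dimensional space $\R$, consisting
of the constants in the first case and of the rigid motions in the second.

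Let $\Phi$ be the standard fundamental solution of $-\dv L\eps(\cdot)$, and
let $Tu=(L\eps(u))\nu$ be the conormal derivative, or \textit{traction}. The
\textit{double-layer operator} is
\[
Kf(x):=-2\ \mathrm{p.v.}\!\int_\Gamma
\bigl(T_y\Phi(x-y)\bigr)^{t}f(y)\,d\sigma(y),\qquad x\in\Gamma.
\]
With the factor $2$ included, $K$ is the identity on $\R$, and the critical
value $1/2$ of much of the literature becomes $1$. The operator $K$ is
bounded on the Sobolev spaces $H^s=H^s(\Gamma)$ for $0\le s\le1$. This and
the other classical facts which we need are listed in Appendix~\ref{S:App}.

\subsection{Convergence of Neumann's series}
Layer potentials reduce the Dirichlet and Neumann problems to the inversion
of $I\pm K$ and of their transposes. Neumann's method does this by summing
the series $\sum_j(\mp K)^j$ modulo $\R$. The series converges in the
operator norm of $H^s/\R$ exactly when the spectral radius
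\[
r_s(\Omega):=r\bigl(K:H^s/\R\to H^s/\R\bigr)
\]
is less than $1$. Our problem is to find those $s$ for which this happens on
\textit{every} Lipschitz domain.

\subsubsection{The energy space}
For $s=1/2$ the answer is positive, in both of our cases, because $K$ is then
self-adjoint for a suitable inner product. The idea goes back to Poincar\'e.
For Lipschitz domains, see Steinbach and Wendland \cite{SW01} and Costabel
\cite{Co07}.

\subsubsection{The spectral radius conjecture}
The inequality $r_0(\Omega)<1$ in the harmonic case was conjectured by Kenig
\cite[Problem 3.2.12]{Ke94}. It is true for convex domains \cite{FSS92} and
for Lipschitz polyhedra in $\RR^3$ \cite{El92}, and its history is described
in \cite{CHPV23}. Colbrook and Sadeghi \cite{CS26} have recently disproved
it, with computer assistance, in every dimension.

The elastic version of the problem was taken up by I.~Mitrea, who obtained
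positive results for domains of small Lipschitz character and polyhedra with
large dihedral angles \cite{Mi99}, and for curvilinear polygons \cite{Mi02}.
Mitrea and Tucker \cite{MT03} found polygonal counterexamples for certain
other elliptic systems.

\subsubsection{The real spectrum}
On a general Lipschitz domain, one has good control of the \textit{real} part
of the spectrum. Modulo $\R$, no real number of modulus at least $1$ belongs
to the $L^2$-spectrum. See \cite{Ve84,EFV92} for the harmonic case and
\cite{DKV88,ES93,CC07} for the elastic case. Chang and Lee \cite{CL08}
studied the harmonic operator on the whole Sobolev scale and located its real
spectrum there. To our knowledge, however, the inequality $r_s(\Omega)<1$ has
not been established for all Lipschitz domains for any $s\ne1/2$, nor has it
been disproved for any $s\in(0,1)$.

\subsection{Main results}

\subsubsection{A universal lens}
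For $0<\alpha\le\pi$ consider the open lens
\[
\Lambda(\alpha):=\Bigl\{z\in\CC\setminus\{\pm1\}:
\Bigl|\arg\frac{1+z}{1-z}\Bigr|<\alpha\Bigr\},
\]
and set $\Lambda(0):=(-1,1)$. Thus $\Lambda(\pi/2)$ is the open unit disk,
and $\Lambda(\pi)$ is the plane with the rays $(-\infty,-1]$ and $[1,\infty)$
removed.

\begin{theorem}\label{T:lens}
In both the harmonic and the elastic case, for every bounded Lipschitz domain
with connected boundary and every $s\in[0,1]$, the spectrum of $K$ on
$H^s/\R$ is contained in $\Lambda(\pi|1-2s|)$. In particular,
\[
r_s(\Omega)<1,\qquad 1/4\le s\le 3/4.
\]
\end{theorem}

The proof is short. We interpolate between $L^2$ and the energy space, but we
apply the interpolation to a suitable function of $K$ rather than to $K$
itself.

\subsubsection{Optimality}
Most of the article is devoted to showing that, for elasticity, the angle of
the lens cannot be improved.

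\begin{theorem}\label{T:sharp}
Fix $d\ge3$ and Lam\'e moduli as in \eqref{E:Lame}. Let $s\in[0,1]$ and
$0<\alpha<\pi|1-2s|$. There exist a bounded Lipschitz domain
$\Omega\subset\RR^d$ with connected boundary, and a number $z$ with
\[
\arg\frac{1+z}{1-z}=\alpha,
\]
such that the elastic operator $zI-K$ is not a Fredholm operator of index
zero on $H^s$.
\end{theorem}

Such a point $z$ belongs to the spectrum of $K$ on $H^s/\R$. If
$s\notin[1/4,3/4]$, then we may take $\alpha>\pi/2$, which means that
$|z|>1$. The two theorems therefore settle the convergence problem for the
Lam\'e system.

\begin{corollary}\label{C:iff}
Fix $d\ge3$, Lam\'e moduli as in \eqref{E:Lame}, and $s\in[0,1]$. The elastic
Neumann series converges on $H^s/\R$ for every bounded Lipschitz domain with
connected boundary if and only if
\[
1/4\le s\le 3/4.
\]
For every other $s$, including the case $s=0$ of the spectral radius
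conjecture, there is such a domain with $r_s(\Omega)>1$.
\end{corollary}

The examples come from the stress singularity at the edge of a rigid punch
which adheres to an elastic half-plane. Its exponent is
$1/2+(\log\kappa)/(2\pi i)$, where $\kappa$ is Kolosov's constant
\cite{Mu53}. For positive $\kappa$ the second term produces only an
oscillation, but for complex $\kappa$ it changes the strength of the
singularity. In Section~\ref{S:comp} we mix two complex multiples of $L$ into
a composite for which $\arg\kappa$ is nearly extremal. In
Section~\ref{S:edge} we use it to build a singular solution along an edge. In
Section~\ref{S:sharp} we replace the composite by the long teeth of a single
Lipschitz graph, and we show that the singularity survives.

\subsubsection{Transmission problems}
Given $k\in\CC$, let $a_k=k$ in $\Omega$ and $a_k=1$ elsewhere. On an open
set $O\subset\RR^d$, the transmission problem with contrast $k$ is
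\begin{equation}\label{E:trans}
\dv\bigl(a_kL\eps(u)\bigr)=0,\qquad u\in H^1_{\loc}(O).
\end{equation}

\begin{corollary}\label{C:trans}
Let $d\ge3$ and $0<\theta<\pi$. If $k\neq0$ and $|\arg k|=\theta$, then every
solution of \eqref{E:trans} belongs to $H^{3/2-\theta/(2\pi)}_{\loc}(O)$. In
the elastic case, whatever the Lam\'e moduli, no larger exponent is valid for
all such $k$ and all $\Omega$.
\end{corollary}

\subsubsection{What remains open}
Our examples use the vector nature of the Lam\'e system, and we do not know
whether Theorem~\ref{T:lens} is optimal in the harmonic case.

\begin{question*}
Is there an $s<1/4$ such that $r_s(\Omega)<1$ for the harmonic double-layer
operator of every Lipschitz domain with connected boundary?
\end{question*}

By \cite{CS26}, such an $s$ would have to be positive.

\subsection{Notations}
Function spaces are complex. The products $u\cdot v$ of vectors and
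$\xi:\xi'$ of matrices, and the duality pairing $\langle f,g\rangle$ on
$\Gamma$, are bilinear, and $K^*$ is the transpose of $K$. For a symmetric
matrix $q$, we denote by $q\otimes q$ the map $\xi\mapsto(q:\xi)q$. The
single-layer potential is $Sf=\Phi*(f\,d\sigma)$. The subscripts $+$ and $-$
on boundary values refer to the interior and the exterior of $\Omega$. The
constant $C$ may change from line to line.

\section{Proof of Theorem \ref{T:lens}}

We work with $K^*$ on its invariant subspaces
\[
X_s:=\{f\in H^{-s}:\langle f,\ell\rangle=0\text{ for all }\ell\in\R\},
\qquad 0\le s\le 1/2.
\]
The $L^2$-orthogonal projection onto $\R$ is bounded on each $H^{-s}$, so
these spaces form a complex interpolation scale, $X_s=[X_0,X_{1/2}]_{2s}$.

For $s\le1/2$, the space $X_s$ is the dual of $H^s/\R$. For $s\ge1/2$, the
positivity of $S$ gives $H^{s-1}=X_{1-s}\oplus S^{-1}\R$. Hence
$f\mapsto Sf+\R$ is an isomorphism from $X_{1-s}$ onto $H^s/\R$, and it
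intertwines $K^*$ and $K$. It is therefore enough to locate the spectrum of
$K^*$ on $X_s$ for $0\le s\le 1/2$.

\subsection{The two endpoints}
The following lemma collects known results from the papers cited in the
introduction. We include a proof which covers our two cases at once. It uses
a consequence of the jump relations \eqref{E:jump}: for $k\ne1$,
\begin{equation}\label{E:kz}
kT_+Sf-T_-Sf=\frac{k-1}{2}\,(zI-K^*)f,\qquad z=\frac{k+1}{k-1},\qquad
\frac{1+z}{1-z}=-k.
\end{equation}

\begin{lemma}\label{L:ends}
The spectrum of $K^*$ on $X_{1/2}$ lies in $\Lambda(0)$, and its spectrum on
$X_0$ lies in $\Lambda(\pi)$.
\end{lemma}

\begin{proof}
The operator $K^*$ is self-adjoint for the equivalent inner product
$\langle f,\overline{Sg}\rangle$ on $H^{-1/2}$. For $f\in X_{1/2}$, let
$E_\pm$ be the integrals of $L\eps(Sf):\overline{\eps(Sf)}$ over the two
sides of $\Gamma$. Green's formula gives
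$\langle(I\mp K^*)f,\overline{Sf}\rangle=2E_\pm$. We apply the trace theorem
and Korn's (or Poincar\'e's) inequality in $\Omega$, and in a large ball with
$\overline\Omega$ removed, to get
\[
\langle f,\overline{Sf}\rangle
\le C\|f\|_{H^{-1/2}}\inf_{\ell\in\R}\|Sf-\ell\|_{H^{1/2}}
\le C\|f\|_{H^{-1/2}}E_\pm^{1/2}.
\]
So both $I-K^*$ and $I+K^*$ are coercive on $X_{1/2}$, which proves the first
claim.

For the second claim, the points $\pm1$ are excluded by fact (iii) in
Appendix~\ref{S:App}. Let $z$ be real with $|z|>1$, so that $k>0$ in
\eqref{E:kz}. Take a real $f\in L^2$, let $P_\pm$ be the boundary values of
$\nabla Sf$, and set $F=kT_+Sf-T_-Sf$. We write $W(P)=LP:P$, where in the
elastic case $LP$ means $L(\sym P)$. Choose a smooth compactly supported
vector field $h$ with $h\cdot\nu\ge c>0$ on $\Gamma$. Rellich's identity
states that
\[
\int_\Gamma\bigl((h\cdot\nu)W(P_\pm)-2\,T_\pm Sf\cdot P_\pm h\bigr)d\sigma
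=O\Bigl(\int_{\operatorname{supp}h}|\nabla Sf|^2\Bigr)
=O\bigl(\|f\|_{H^{-1/2}}^2\bigr).
\]
Subtract the exterior identity from $k$ times the interior one. Since
$P_+-P_-=b\otimes\nu$ for some $b$, the resulting integrand is equal to each
of the expressions
\begin{gather*}
(h\cdot\nu)\bigl[(k-1)W(P_+)+W(P_+-P_-)\bigr]-2F\cdot P_+h,\\
-(h\cdot\nu)\bigl[(1-k)W(P_-)+kW(P_+-P_-)\bigr]-2F\cdot P_-h.
\end{gather*}
We use the first if $k>1$ and the second if $k<1$. Because
$f=(L(P_+-P_-))\nu$, we have $|f|^2\le CW(P_+-P_-)$. Also
$\|P_\pm\|_{L^2}\le C\|f\|_{L^2}$, and therefore
\[
\|f\|_{L^2}\le C\|(zI-K^*)f\|_{L^2}+C\|f\|_{H^{-1/2}}.
\]
This extends to complex $f$, and shows that $zI-K^*$ is semi-Fredholm on
$X_0$. Its index is constant on each of the rays $z>1$ and $z<-1$, and it
vanishes for large $|z|$. By the first claim the operator is injective, so it
is invertible.
\end{proof}

\subsection{Interpolation of spectra}
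General bounds for the spectra of interpolated operators are due to Stafney
\cite{St69} and Ransford \cite{Ra86}. The instance which we need has a direct
proof.

\begin{lemma}\label{L:interp}
Let $Y_0\subset Y_1$ be continuously embedded Banach spaces, and let $M$ be
bounded on both. Suppose that its spectrum on $Y_0$ lies in $\Lambda(\pi)$,
and its spectrum on $Y_1$ lies in $\Lambda(0)$. Then, for $0<\tau<1$, its
spectrum on $Y_\tau=[Y_0,Y_1]_\tau$ lies in $\Lambda(\pi(1-\tau))$.
\end{lemma}

\begin{proof}
The function $g(z)=\log\frac{1+z}{1-z}$ maps $\Lambda(\alpha)$ conformally
onto the strip $|\Im w|<\alpha$, with inverse $\tanh(w/2)$. Define $G=g(M)$
by a Cauchy integral over a cycle in $\Lambda(\pi)$ which surrounds both
spectra. On this cycle the resolvent on $Y_1$ restricts to the resolvent on
$Y_0$, so $G$ is one and the same operator on the two spaces.

The spectral radii of $e^{\pm iG}$ are strictly less than $e^\pi$ on $Y_0$,
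and are equal to $1$ on $Y_1$. Interpolating the norms of the powers, we see
that they are strictly less than $e^{\pi(1-\tau)}$ on $Y_\tau$. So the
spectrum of $G$ on $Y_\tau$ lies in the strip $|\Im w|<\pi(1-\tau)$. In
particular $e^G+I$ is invertible on $Y_\tau$. The identity $M(e^G+I)=e^G-I$,
which holds on $Y_1$, now shows that $M=\tanh(G/2)$ on $Y_\tau$. The spectral
mapping theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lens}]
Combine Lemma~\ref{L:ends} with Lemma~\ref{L:interp}, applied to $Y_0=X_0$,
$Y_1=X_{1/2}$ and $\tau=2s$. For $1/4\le s\le3/4$ the spectrum is then a
compact subset of the open unit disk.
\end{proof}

\section{A composite with a complex Kolosov constant}\label{S:comp}

We turn to the elastic case, and we fix $\theta\in(0,\pi)$.

\subsection{Periodic homogenization}
By a \textit{tensor} we mean a linear map $A$ on the complex symmetric
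$N\times N$ matrices which satisfies $A\xi:\xi'=\xi:A\xi'$. Here $N=2$ or
$N=d$. Formula \eqref{E:Lame} defines a positive definite tensor $L$ in both
dimensions. We call $A$ \textit{admissible} if for some $c>0$
\begin{equation}\label{E:adm}
\Re\bigl(e^{i\theta/2}A\xi:\bar\xi\,\bigr)\ge c|\xi|^2
\quad\text{for all }\xi.
\end{equation}
Positive multiples of $L$ and of $e^{-i\theta}L$ are admissible. A bounded
measurable tensor field $B$ is admissible if \eqref{E:adm} holds with one
constant $c$ at almost every point. For such a field, Korn's inequality
$\int|\nabla u|^2\le2\int|\eps(u)|^2$ for compactly supported or periodic $u$
allows us to use the Lax--Milgram lemma. It also gives Caccioppoli's
inequality
\begin{equation}\label{E:Cacc}
\int_{|x|<R}|\nabla u|^2\le CR^{-2}\int_{|x|<2R}|u|^2
\end{equation}
for solutions of $\dv B\eps(u)=0$ in $\{|x|<2R\}$.

Let $B$ be admissible and $\ZZ^N$-periodic. For each $\xi$ there is a unique
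periodic $w_\xi\in H^1_{\loc}$ of mean zero which solves the \textit{cell
problem} $\dv B(\xi+\eps(w_\xi))=0$. We define $B^{\eff}\xi$ to be the mean
of $B(\xi+\eps(w_\xi))$. Testing the cell problem with $w_{\xi'}$ and with
$\overline{w_\xi}$ shows that $B^{\eff}$ is a tensor, and that it satisfies
\eqref{E:adm} with the same $c$. The next lemma is the usual homogenization
theorem, with a small exceptional set allowed. The proof is Tartar's
\cite{Ta09}.

\begin{lemma}\label{L:hom}
Let $B$ be as above, let $R_n\to\infty$ and $p_n\in\RR^N$. Let $B_n$ be
uniformly bounded tensor fields on an open set $O$, and suppose that the set
$\{x:B_n(x)\ne B(R_nx+p_n)\}$ meets each compact subset of $O$ in a set whose
measure tends to zero. If $\dv B_n\eps(u_n)=0$ and $u_n\to u$ weakly in
$H^1_{\loc}(O)$, then $B_n\eps(u_n)\to B^{\eff}\eps(u)$ weakly in
$L^2_{\loc}(O)$.
\end{lemma}

\begin{proof}
We may assume that $B_n\eps(u_n)$ has a weak limit $\Sigma$. Fix $\xi$ and
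set
\[
\xi_n(x)=\xi+\eps(w_\xi)(R_nx+p_n),\qquad
\Sigma_n(x)=B(R_nx+p_n)\xi_n(x).
\]
Then $\xi_n$ is the strain of a field which tends to $\xi x$ weakly in
$H^1_{\loc}$, while $\Sigma_n$ is divergence-free and tends weakly to
$B^{\eff}\xi$. Integration by parts and Rellich's compactness theorem give
\[
B_n\eps(u_n):\xi_n\to\Sigma:\xi,\qquad
\Sigma_n:\eps(u_n)\to B^{\eff}\xi:\eps(u)
\]
in the sense of distributions. The two left-hand sides agree off the
exceptional set, and on it they are bounded by $C|\nabla u_n||\xi_n|$. The
functions $|\xi_n|^2$ are locally equi-integrable, so the difference tends to
zero in $L^1_{\loc}$. Thus $\Sigma:\xi=B^{\eff}\eps(u):\xi$ for every $\xi$.
\end{proof}

\subsection{Laminates}
In the rest of this section $N=2$. A \textit{pattern} is a measurable
$\ZZ^2$-periodic function $\chi:\RR^2\to\{0,1\}$. For an integer $m\ge1$ we
mix a soft and a stiff material according to $\chi$:
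\begin{equation}\label{E:mix}
B_{m,\chi}:=\bigl(\delta_m\chi+m(1-\chi)\bigr)L,\qquad
\delta_m:=e^{-i\theta}/m.
\end{equation}
Let $\G_m$ be the closure of the set of all the tensors $B_{m,\chi}^{\eff}$,
where $m$ is fixed. Its elements are admissible. We are interested in the
closed set
\[
\G:=\{A:\dist(A,\G_m)\to0\text{ as }m\to\infty\}.
\]

For a unit vector $\nu\in\RR^2$ and an admissible tensor $D$, put
\[
J_\nu b:=\sym(b\otimes\nu),\qquad
\Pi_\nu(D):=J_\nu(J_\nu^tDJ_\nu)^{-1}J_\nu^t .
\]
The inverse exists because $J_\nu$ is real and injective. We recall the
classical lamination formula (see \cite{FM86}), and check that it applies
here.

\begin{lemma}\label{L:lam}
If $A,B\in\G_m$, $0<f<1$ and $|\nu|=1$, then $\G_m$ contains the laminate
\begin{equation}\label{E:lam}
(1-f)A+fB-f(1-f)(A-B)\,\Pi_\nu\bigl(fA+(1-f)B\bigr)\,(A-B).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $A$ and $B$ come from patterns $\chi_A$ and
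$\chi_B$, and that $\nu$ is parallel to some non-zero $p\in\ZZ^2$. Let
$\chi_n(x)$ be equal to $\chi_B(nx)$ in the layers where the fractional part
of $p\cdot x$ is less than $f$, and to $\chi_A(nx)$ in the other layers. We
apply Lemma~\ref{L:hom} in each layer to the solutions of the cell problem
for $\chi_n$. It shows that $B_{m,\chi_n}^{\eff}$ tends to the homogenized
tensor of the field which equals $B$ and $A$ in alternate layers. The cell
problem for this field is solved by the constant strains $\xi+(1-f)J_\nu b$
and $\xi-fJ_\nu b$, where continuity of the traction requires
\[
J_\nu^t\bigl(fA+(1-f)B\bigr)J_\nu b=J_\nu^t(A-B)\xi.
\]
The mean stress is then given by \eqref{E:lam}.
\end{proof}

For a unit vector $e\in\RR^2$, let $q_e$ denote the matrix $ee^t$.

\begin{lemma}\label{L:ops}
The set $\G$ has the following properties.
\begin{enumerate}[(i)]
\item It contains $0$. If $A\in\G$, then $A+\tau\,q_e\otimes q_e\in\G$ for
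all $\tau>0$ and $|e|=1$.
\item It contains every laminate \eqref{E:lam} of two of its admissible
elements.
\item If $A\in\G$ is admissible, then
$\bigl(A^{-1}+\tau e^{i\theta}\Pi_\nu(L)\bigr)^{-1}$ is an admissible element
of $\G$ for all $\tau>0$ and $|\nu|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0=\lim\delta_mL\in\G$, and (ii) follows from Lemma~\ref{L:lam} by
continuity. Now let $A_m\in\G_m$ tend to $A$, and take $f=\tau/m$.

The laminates of $A_m$ with $B=mL$ tend to $A+\tau(L-L\Pi_\nu(L)L)$. The
tensor in parentheses is real and positive semidefinite, and its kernel is
the range of $J_\nu$. This range is the orthogonal complement of $q_e$, where
$e\perp\nu$. So the tensor is a positive multiple of $q_e\otimes q_e$, and
(i) follows.

If $A$ is admissible, then the laminates of $A_m$ with $B=\delta_mL$ tend to
\[
A-\tau A\,\Pi_\nu(e^{-i\theta}L+\tau A)\,A
=\bigl(A^{-1}+\tau e^{i\theta}\Pi_\nu(L)\bigr)^{-1},
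\]
the equality being Woodbury's identity. A tensor is admissible if and only if
it has an inverse which satisfies \eqref{E:adm} with $-\theta$ in place of
$\theta$. That property is preserved by adding $\tau e^{i\theta}\Pi_\nu(L)$,
and this proves (iii).
\end{proof}

\subsection{Construction of the composite}
An isotropic planar tensor with bulk modulus $b_*$ and shear modulus $\mu_*$
has the form
\begin{equation}\label{E:iso}
A_*\xi=b_*(\tr\xi)I+2\mu_*\bigl(\xi-\tfrac12(\tr\xi)I\bigr).
\end{equation}
Its \textit{Kolosov constant} is $\kappa=1+2\mu_*/b_*$.

\begin{proposition}\label{P:comp}
For every $\epsilon>0$, the set $\G$ contains an admissible isotropic tensor
$A_*$ with $-\theta<\arg\kappa<-\theta+\epsilon$.
\end{proposition}

The first step of the proof produces a material which can only dilate. It is
a version of the herringbone laminates of Milton \cite{Mi92} and of Milton
and Cherkaev \cite{MC95}.

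\begin{proof}
Each of the matrices
\[
\xi_\pm=\begin{pmatrix}1&\pm2\\ \pm2&1\end{pmatrix}
\]
is indefinite. So there are two non-parallel unit vectors $e$ with
$q_e:\xi_\pm=0$. Let $Q_\pm$ be the sum of the two corresponding tensors
$q_e\otimes q_e$. Its kernel is spanned by $\xi_\pm$. With $q=q_{(1,0)}$ and
$R>0$, the tensors $q\otimes q+RQ_\pm$ are real and positive definite, and
they belong to $\G$ by Lemma~\ref{L:ops}(i).

Let $A_R\in\G$ be their laminate with $f=1/2$ and $\nu=(0,1)$. For real
positive tensors, the vector $b$ in the proof of Lemma~\ref{L:lam} minimizes
the mean energy. Since $(J_\nu b)_{11}=0$, it follows that
$A_R=q\otimes q+RQ$, where for real $\xi$
\[
Q\xi:\xi=\min_{b\in\RR^2}\ \frac12\sum_\pm
Q_\pm(\xi\pm J_\nu b):(\xi\pm J_\nu b).
\]
This vanishes exactly when $\xi\pm J_\nu b=c_\pm\xi_\pm$ for some $b$ and
$c_\pm$. The upper left entries force $c_+=c_-$, and then $\xi=c_+I$.
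Conversely $\xi_+-I=I-\xi_-$ lies in the range of $J_\nu$. Hence the kernel
of $Q$ is spanned by $I$, and since $q:I=1$ we obtain
\[
A_R^{-1}\to I\otimes I,\qquad R\to\infty.
\]

Let $\Pi$ be the sum of the three tensors $\Pi_\nu(L)$ for which $\nu$ has
polar angle $0$, $\pi/3$ or $2\pi/3$. It is real, positive definite and
invariant under rotation by $\pi/3$. Therefore it acts as a scalar $c_1>0$ on
$I$, and as a scalar $c_2>0$ on the trace-free matrices. We apply
Lemma~\ref{L:ops}(iii) three times to $A_R$ and let $R\to\infty$. This gives
\[
A_*:=\bigl(I\otimes I+\tau e^{i\theta}\Pi\bigr)^{-1}\in\G,\qquad\tau>0.
\]
The tensor $A_*$ is admissible and isotropic, with
$1/(2b_*)=2+\tau e^{i\theta}c_1$ and $1/(2\mu_*)=\tau e^{i\theta}c_2$. Thus
\[
\kappa=1+\frac{2c_1}{c_2}+\frac{4e^{-i\theta}}{\tau c_2},
\]
and it remains to take $\tau$ small.
\end{proof}

\section{Singular solutions along an edge}\label{S:edge}

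\subsection{The model medium}
For $\eta\ge0$, define coordinates transversal to the \textit{edge}
$E=\{y=0\}$ by
\[
y=(y_1,y_2):=(x_1+\eta x_3,\,x_2)=(r\cos\varphi,\,r\sin\varphi).
\]
In dimension $N=2$ we simply take $y=x$. Given $m$ and $\chi$, we regard
\eqref{E:mix} as a $\ZZ^N$-periodic field which depends only on $(x_1,x_2)$,
and we set
\begin{equation}\label{E:model}
\A:=\begin{cases}
B_{m,\chi}^{\eff}, & 0<\varphi<\pi,\\
\delta_mL, & \pi<\varphi<3\pi/2,\\
mL, & 3\pi/2<\varphi<2\pi.
\end{cases}
\end{equation}

Let $p(\varphi)=\cos\varphi\,\nabla y_1+\sin\varphi\,\nabla y_2$, so that
$\nabla r=p$ and $\nabla\varphi=p'/r$. The stress $\A\eps(v)$ of a field
$v=r^\gamma U(\varphi)$ is $r^{\gamma-1}\Sigma$, where
\[
\Sigma=\A\sym(\gamma\,U\otimes p+U'\otimes p').
\]
Away from $E$, the equation $\dv\A\eps(v)=0$ reads
\begin{equation}\label{E:ode}
P(\gamma)U:=V'+\gamma\,\Sigma p=0,\qquad V:=\Sigma p'.
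\end{equation}
By admissibility, the matrix $b\mapsto(\A\sym(b\otimes p'))p'$ is invertible.
So \eqref{E:ode} is a linear first-order system for $(U,V)$. Its coefficients
are piecewise continuous in $\varphi$, polynomial in $\gamma$, and continuous
in $\eta$ and in the three values of $\A$.

We call $\gamma$ an \textit{exponent} if \eqref{E:ode} has a non-zero
$2\pi$-periodic solution. The exponents are the zeros of the entire function
$\det(M(\gamma)-I)$, where $M(\gamma)$ is the monodromy matrix. The next
lemma shows that this function does not vanish identically. In particular,
the set of exponents is countable.

\begin{lemma}\label{L:imag}
Let $U$ solve \eqref{E:ode} with $\gamma=i$ on an interval, for any
admissible field $\A(\varphi)$. If $V\cdot\overline U$ takes the same value
at the two endpoints, then $U=0$.
\end{lemma}

\begin{proof}
Put $\xi=\sym(\gamma U\otimes p+U'\otimes p')$. We multiply \eqref{E:ode} by
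$\overline U$ and integrate by parts. Since $\bar\gamma=-\gamma$, the result
is $\int\A\xi:\bar\xi\,d\varphi=0$. Thus $r^iU$ has zero strain, and so it is
affine in a sector. An affine function which is homogeneous of degree $i$ is
zero.
\end{proof}

\subsection{A small exponent}

\begin{proposition}\label{P:exp}
Let $t>(\pi-\theta)/(2\pi)$. There exist $m$, $\chi$ and $\eta>0$ such that
the medium \eqref{E:model} in $\RR^d$ has an exponent $\gamma$ with
$0<\Re\gamma<t$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the punch.} By Proposition~\ref{P:comp}, we can choose
$A_*\in\G$ of the form \eqref{E:iso} so that
\[
\gamma_0:=\frac12+\frac{\log\kappa}{2\pi i}
\quad\text{satisfies}\quad 0<\Re\gamma_0<t.
\]
We verify that the classical punch solution remains valid for complex moduli.
In the upper half-plane, write $\zeta=x_1+ix_2$,
$\zeta^\gamma=r^\gamma e^{i\gamma\varphi}$ and
$\bar\zeta^\gamma=r^\gamma e^{-i\gamma\varphi}$. With $\gamma=\gamma_0$,
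define a non-zero $\CC^2$-valued field $v$ by
\[
v_1+iv_2=\kappa(\zeta^\gamma-\bar\zeta^\gamma),\qquad
v_1-iv_2=\gamma(\zeta-\bar\zeta)\zeta^{\gamma-1}.
\]
It vanishes for $\varphi=0$, and $\dv v=(\kappa-1)\gamma\zeta^{\gamma-1}$.
Let $(\sigma_{jl})=A_*\eps(v)$, and consider
\[
\Theta_0:=\sigma_{11}+\sigma_{22}=2b_*\dv v,\qquad
\Theta_\pm:=\sigma_{11}-\sigma_{22}\pm2i\sigma_{12}
=2\mu_*(\partial_1\pm i\partial_2)(v_1\pm iv_2).
\]
We find that
\begin{gather*}
\Theta_0=4\mu_*\gamma\,\zeta^{\gamma-1},\qquad
\Theta_+=-4\mu_*\gamma\kappa\,\bar\zeta^{\gamma-1},\\
\Theta_-=4\mu_*\gamma\bigl(\zeta^{\gamma-1}
+(\gamma-1)(\zeta-\bar\zeta)\zeta^{\gamma-2}\bigr).
\end{gather*}
Hence $\partial_{\bar\zeta}\Theta_0+\partial_\zeta\Theta_+=0$ and
$\partial_\zeta\Theta_0+\partial_{\bar\zeta}\Theta_-=0$, and these two
equations say that $\dv A_*\eps(v)=0$. Because $e^{2\pi i\gamma}=-\kappa$,
both of the quantities $\Theta_0-\Theta_\pm=2(\sigma_{22}\mp i\sigma_{12})$
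vanish for $\varphi=\pi$. So the system \eqref{E:ode} on $(0,\pi)$, with the
tensor $A_*$ and with $\gamma=\gamma_0$, has a non-zero solution for which
$U(0)=0$ and $V(\pi)=0$.

\textbf{Step 2: finite contrast.} We remain in the plane, and choose patterns
$\chi_m$ with $A_m:=B_{m,\chi_m}^{\eff}\to A_*$. On the three intervals in
\eqref{E:model}, write $(U,V)$ as
\[
(U_1,V_1),\qquad(U_2,\delta_mV_2),\qquad(U_3/m,V_3).
\]
The pairs $(U_j,V_j)$ solve \eqref{E:ode} with the tensors $A_m$, $L$ and
$L$, respectively. They combine into a periodic solution exactly when
\begin{align*}
U_1(0)&=U_3(2\pi)/m, & V_1(\pi)&=\delta_mV_2(\pi),\\
U_2(\pi)&=U_1(\pi), & U_2(3\pi/2)&=U_3(3\pi/2)/m,\\
V_3(3\pi/2)&=\delta_mV_2(3\pi/2), & V_3(2\pi)&=V_1(0).
\end{align*}
This is a square linear system for the initial values of the three pairs. Its
determinant $\Delta_m(\gamma)$ is entire, and converges locally uniformly to
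a function $\Delta(\gamma)$ as $m\to\infty$.

The limiting system is block triangular. Up to a sign, $\Delta$ is therefore
the product of the determinants of the three boundary problems
\[
U_1(0)=V_1(\pi)=0,\qquad U_2(\pi)=U_2(3\pi/2)=0,\qquad
V_3(3\pi/2)=V_3(2\pi)=0.
\]
Lemma~\ref{L:imag} gives $\Delta(i)\ne0$, and Step 1 gives
$\Delta(\gamma_0)=0$. By Hurwitz's theorem, we can fix $m$ so large that
$\Delta_m$ has a zero $\gamma_1$ with $0<\Re\gamma_1<t$. Put $\chi=\chi_m$.

\textbf{Step 3: tilting the edge.} Let $\xi$ be a symmetric $d\times d$
matrix supported in the upper left $2\times2$ block. Both materials in
\eqref{E:mix} are isotropic, so the planar solution $w_\xi$, completed by
zero components, solves the cell problem in $\RR^d$. Thus the $d\times d$
matrix $B_{m,\chi}^{\eff}\xi$ has upper left block $A_m\xi$, and its entries
$(j,l)$ with $j\le2<l$ vanish. It follows that the planar solution from
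Step 2, completed by zero components, solves the $d$-dimensional equation
with $\eta=0$. So $\gamma_1$ is an exponent in $\RR^d$ for $\eta=0$.

The function $\det(M(\gamma)-I)$ depends continuously on $\eta$, locally
uniformly in $\gamma$. A second application of Hurwitz's theorem gives the
required exponent for all small $\eta>0$.
\end{proof}

\subsection{A Liouville theorem}
We use $(y,x'')$ as coordinates in $\RR^d$, where $x''=(x_3,\dots,x_d)$. The
weight
\[
\omega(x''):=(1+|x''|)^{1-d}
\]
is integrable on $\RR^{d-2}$, but $|x''|^2\omega(x'')$ is not. The last part
of the next proof is the transform method of Kondrat'ev \cite{Ko67}.

\begin{lemma}\label{L:Liou}
Suppose that $a\in(0,1)$ is not the real part of an exponent. Let
$w\in H^1_{\loc}(\RR^d)$ satisfy $\dv\A\eps(w)=0$ and
\begin{equation}\label{E:growth}
\int_{|y|<2^l}|\nabla w|^2\,\omega(x'')\,dx\le C(1+l^2)4^{al},
\qquad l\in\ZZ.
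\end{equation}
Then $w$ is constant.
\end{lemma}

\begin{proof}
We show first that $w$ depends only on $y$. By \eqref{E:growth}, we have
$\int_{|x|<R}|\nabla w|^2\le CR^{d+1}$ for $R\ge1$. Since $\A$ is invariant
under translations along $E$, we may apply \eqref{E:Cacc} repeatedly to
difference quotients in these directions. If $D$ is a derivative of order $j$
along $E$, then we obtain
\[
\int_{|x|<R}|\nabla Dw|^2\le CR^{d+1-2j},\qquad R\ge1.
\]
So $\nabla Dw=0$ for large $j$, and $\nabla w$ is a polynomial in $x''$ with
coefficients in $L^2_{\loc}(\RR^2)$. The integrals in \eqref{E:growth} are
finite, so this polynomial has degree zero. Every first derivative of $w$
along $E$ then has zero gradient, and is a constant. As $a<1$, letting
$l\to+\infty$ in \eqref{E:growth} shows that the constant is zero.

Thus $w=w(y)$, and $\int_{|y|<2^l}|\nabla w|^2dy\le C(1+l^2)4^{al}$. By
Poincar\'e's inequality, the means of $w$ over the disks $|y|<2^l$ and
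$|y|<2^{l-1}$ differ by at most $C(1+|l|)2^{al}$. As $a>0$, these means
converge when $l\to-\infty$. After subtracting their limit from $w$, we have
\[
4^{-l}\int_{|y|<2^l}|w|^2\,dy\le C(1+l^2)4^{al}.
\]
Write $r=e^\rho$ and $Z(\rho)=e^{-a\rho}w(e^\rho,\cdot)$. The above bounds
show that $Z$ is a tempered distribution on $\RR$ with values in $H^1(\TT)$,
where $\TT=\RR/2\pi\ZZ$. The equation for $w$ becomes
$P(a+\partial_\rho)Z=0$. Hence the Fourier transform satisfies
$P(a+i\tau)\widehat Z(\tau)=0$.

Each $P(\gamma):H^1(\TT)\to H^{-1}(\TT)$ is, up to a constant factor, a
compact perturbation of a coercive operator. So it is Fredholm of index zero.
On the line $\Re\gamma=a$ it is injective, and therefore it has an inverse
which depends smoothly on $\gamma$. It follows that $\widehat Z$ vanishes on
every bounded interval, and so $Z=0$.
\end{proof}

\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

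\subsection{From the resolvent to regularity}
The following lemma is valid in both the harmonic and the elastic case.

\begin{lemma}\label{L:reg}
Let $d\ge3$, $k\in\CC\setminus\RR$ and $z=(k+1)/(k-1)$. Suppose that $zI-K$
is Fredholm of index zero on $H^s$ for some $s\in[0,1]$. If $0<t<1/2$ and
$t\le|s-1/2|$, then every solution of \eqref{E:trans} belongs to
$H^{1+t}_{\loc}(O)$.
\end{lemma}

\begin{proof}
Put $Y=H^{|s-1/2|-1/2}(\Gamma)$, so that $L^2\subset Y\subset H^{t-1/2}$. The
operator $zI-K^*$ is Fredholm of index zero on $Y$. This follows by duality
if $s<1/2$, and from $KS=SK^*$ if $s>1/2$. Since $z$ is not real, the
operator is injective on $H^{-1/2}$, and hence it is invertible on $Y$.
Consequently, if $f\in H^{-1/2}$ and $(zI-K^*)f\in L^2$, then $f\in Y$.

Let $u$ solve \eqref{E:trans}, and let $h\in C_c^\infty(O)$ be a scalar
cut-off function. Off $\Gamma$, the distribution $-\dv L\eps(hu)$ agrees with
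a compactly supported function $g\in L^2(\RR^d)$. Moreover
$kT_+(hu)-T_-(hu)\in L^2(\Gamma)$, because $kT_+u=T_-u$ on $\Gamma\cap O$.
The function $w=\Phi*g$ lies in $H^2_{\loc}(\RR^d)$, so that
$T_\pm w\in L^2(\Gamma)$.

The difference $hu-w\in H^1_{\loc}(\RR^d)$ solves the homogeneous equation
off $\Gamma$ and vanishes at infinity. It is therefore equal to $Sf$, where
$f\in H^{-1/2}$ is the jump of its traction. By \eqref{E:kz} we have
$(zI-K^*)f\in L^2$, and so $f\in H^{t-1/2}$. The trace map
$H^{1-t}(\RR^d)\to H^{1/2-t}(\Gamma)$ is bounded, which shows that
$f\,d\sigma\in H^{t-1}(\RR^d)$. Thus $Sf\in H^{1+t}_{\loc}(\RR^d)$, and the
same is true of $hu$.
\end{proof}

\subsection{Lipschitz graphs with long teeth}
Fix $t$ with $(\pi-\theta)/(2\pi)<t<1/2$, and take $m$, $\chi$, $\eta$ and
$\gamma$ from Proposition~\ref{P:exp}. We write $x'=(x_1,x_2)$.

By inner regularity of Lebesgue measure, there are $\ZZ^2$-periodic Lipschitz
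functions $g_n:\RR^2\to[-1,1]$ which agree with $2\chi-1$ outside of a subset
of the period cell of measure at most $1/n$. Let $\beta$ be the distance
function to $\RR\setminus(1,2)$, and define
\[
\psi_n(x'):=n\sum_{j\ge1}2^{-j}\beta(2^jx_2)\,g_n(2^jnx').
\]
The $j$-th term vanishes outside of the strip $2^{-j}<x_2<2^{1-j}$. These
strips are disjoint, and the Lipschitz constant of the term does not depend
on $j$. So each $\psi_n$ is a Lipschitz function on $\RR^2$. Since $\eta>0$,
the set
\[
\Omega_n:=\{y_1<\psi_n(x')\}=\{x_3<(\psi_n(x')-x_1)/\eta\}
\]
is the region below a Lipschitz graph. Let $B_n$ be equal to $\delta_mL$ in
$\Omega_n$, and to $mL$ elsewhere. For large $n$, this field imitates $\A$ at
all scales and at all points of the edge.

\begin{lemma}\label{L:blow}
Let $j_n\ge0$ be integers, let $c_n\in E$, and put
$\widetilde B_n(x)=B_n(c_n+2^{-j_n}x)$. Let $O$ be an open set which is
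contained in $\{|y|<2^{j_n}\}$ for all large $n$. If
$\dv\widetilde B_n\eps(w_n)=0$ in $O$ and $w_n\to w$ weakly in
$H^1_{\loc}(O)$, then $\dv\A\eps(w)=0$ in $O$. The same holds along
subsequences.
\end{lemma}

\begin{proof}
For $x_2<0$ we have $\widetilde B_n=\A$. Consider a strip
$2^{-l}<x_2<2^{1-l}$ which meets $O$. For large $n$ we have $l+j_n\ge1$, and
in this strip the soft material occupies the set
\[
y_1<n2^{-l}\beta(2^lx_2)\,g_n(2^lnx'+2^{l+j_n}nc_n').
\]
On a compact subset of the strip, $n2^{-l}\beta(2^lx_2)>|y_1|$ for large $n$.
Outside of a set whose measure tends to zero, we therefore have there
\[
\widetilde B_n(x)=B_{m,\chi}(2^lnx+2^{l+j_n}nc_n).
\]
By Lemma~\ref{L:hom}, $\widetilde B_n\eps(w_n)$ tends weakly to $\A\eps(w)$
in the part of $O$ inside the strip. The strips and the lower half-space
cover almost all of $O$, and the stresses are bounded in $L^2_{\loc}(O)$. So
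they converge weakly in all of $O$, and the equation passes to the limit.
\end{proof}

\subsection{Persistence of the singularity}
The Lipschitz constants of the functions $\psi_n$ are not bounded, so it is
not enough to recover the singular solution in the limit $n\to\infty$. We
need it for one fixed $n$. This will follow from a compactness argument, of
the kind introduced in homogenization by Avellaneda and Lin \cite{AL87}.

In the coordinates $(y,x'')$ we have $x_1=y_1-\eta x_3$, and $\psi_n$ has
period $1$ in $x_1$. So $B_n$ has period $1/\eta$ in each component of $x''$.
Let $D_R$ be the tube $\{|y|<R\}$ taken modulo these periods.

\begin{proposition}\label{P:persist}
For some $n$, there is a solution $u\in H^1(D_1)$ of $\dv B_n\eps(u)=0$ such
that
\[
\int_{D_1}|\nabla u|^2|y|^{-2t}\,dx=\infty.
\]
\end{proposition}

\begin{proof}
Let $v=r^\gamma U(\varphi)$ be a non-zero solution corresponding to the
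exponent $\gamma$. Since $|\nabla v|\le Cr^{\Re\gamma-1}$ and $\Re\gamma>0$,
we have $v\in H^1(D_1)$, and a cut-off argument shows that $\dv\A\eps(v)=0$
also across the edge. Let $u_n\in H^1(D_1)$ be the solution of
$\dv B_n\eps(u_n)=0$ with $u_n=v$ on $|y|=1$. The sequence $(u_n)$ is bounded
in $H^1(D_1)$. By Lemma~\ref{L:blow} and uniqueness for the Dirichlet
problem, it tends weakly to $v$.

Seeking a contradiction, suppose that
$\int_{D_1}|\nabla u_n|^2|y|^{-2t}<\infty$ for every $n$.

\textbf{Step 1: choice of a scale.} Choose $a\in(\Re\gamma,t)$ which is not
the real part of an exponent, and set
\[
F_n(j):=4^{aj}\int_{D_{2^{-j}}}|\nabla u_n|^2,\qquad j=0,1,2,\dots
\]
Since $a<t$, we have $F_n(j)\to0$ as $j\to\infty$. So $F_n$ attains its
maximum at some $j_n$. By weak lower semicontinuity, for every $j$,
\[
\liminf_{n\to\infty}F_n(j)\ge4^{aj}\int_{D_{2^{-j}}}|\nabla v|^2
=c\,4^{(a-\Re\gamma)j}
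\]
with $c>0$. Hence $F_n(j_n)\to\infty$. As $F_n(j)\le C4^{aj}$ uniformly in
$n$, it follows that $j_n\to\infty$.

Put $\tilde u_n(x)=u_n(2^{-j_n}x)$. The maximality of $j_n$ means that
\begin{equation}\label{E:max}
\int_{|y|<2^l}|\nabla\tilde u_n|^2\le4^{al}\int_{|y|<1}|\nabla\tilde u_n|^2,
\qquad l\in\ZZ,\quad l\le j_n,
\end{equation}
where $x''$ ranges over one period cell of $\tilde u_n$. The right-hand side
is positive.

\textbf{Step 2: choice of a point of the edge.} For $c\in\RR^{d-2}$, define
\begin{align*}
G_n(c)&:=\sum_{l\le j_n}\frac{4^{-al}}{1+l^2}
\int_{|y|<2^l,\ x''\in\RR^{d-2}}|\nabla\tilde u_n|^2\,\omega(x''-c)\,dx,\\
H_n(c)&:=\int_{|y|<1,\ |x''-c|<1}|\nabla\tilde u_n|^2\,dx.
\end{align*}
We integrate in $c$ over a period cell. Fubini's theorem, the integrability
of $\omega$ and \eqref{E:max} give $\int G_n\le C\int H_n$, with $C$
independent of $n$. So there is a point $c$ at which $0<G_n(c)\le CH_n(c)$.

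Translate $\tilde u_n$ along the edge so that this point moves to the origin,
divide by $H_n(c)^{1/2}$, and subtract the mean over the unit ball. We obtain
a function $w_n$ which solves an equation of the form considered in
Lemma~\ref{L:blow} in $\{|y|<2^{j_n}\}$. It satisfies \eqref{E:growth} for
all $l\le j_n$, with a constant independent of $n$, and
\begin{equation}\label{E:norm}
\int_{|y|<1,\ |x''|<1}|\nabla w_n|^2=1.
\end{equation}

\textbf{Step 3: passage to the limit.} Since $j_n\to\infty$, a subsequence of
$(w_n)$ converges to a function $w$, weakly in $H^1$ and strongly in $L^2$ on
every ball in $\RR^d$. The limit satisfies \eqref{E:growth} for all $l$, and
$\dv\A\eps(w)=0$ by Lemma~\ref{L:blow}. Lemma~\ref{L:Liou} shows that $w$ is
constant, and its mean over the unit ball is zero. Thus $w_n\to0$ in
$L^2_{\loc}$ along the subsequence. By Caccioppoli's inequality
\eqref{E:Cacc}, also $\nabla w_n\to0$ in $L^2_{\loc}$. This contradicts
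\eqref{E:norm}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Put $\theta=\pi-\alpha$, and choose $t$ with
\[
\frac{\pi-\theta}{2\pi}=\frac{\alpha}{2\pi}<t<|s-1/2|.
\]
Let $n$ and $u$ be given by Proposition~\ref{P:persist}, with $u$ regarded as
a periodic function on $\{|y|<1\}$. Consider the set
\[
Q=\{x\in\RR^d:\ |x_j|<R\text{ for }j\ne3,\ x_3>-R'\}.
\]
We choose first $R$ and then $R'$ so large that $Q$ contains the closure of
one period cell of $\{|y|<1\}$, and that the bottom of $Q$ lies strictly
below the graph $\partial\Omega_n$. Then $\Omega:=\Omega_n\cap Q$ is a
bounded Lipschitz domain with connected boundary. In $O=Q\cap\{|y|<1\}$, the
function $u$ solves the transmission problem \eqref{E:trans} for $\Omega$,
with the contrast
\[
k=\delta_m/m=e^{-i\theta}/m^2.
\]

The fractional Hardy inequality in the two variables $y$ gives
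\[
\int_{\RR^d}|F|^2|y|^{-2t}\,dx\le C\|F\|_{H^t(\RR^d)}^2.
\]
If $u$ belonged to $H^{1+t}_{\loc}(O)$, then $|\nabla u|^2|y|^{-2t}$ would be
integrable over $D_{1/2}$, and hence over $D_1$. This is not the case, so
$u\notin H^{1+t}_{\loc}(O)$. By Lemma~\ref{L:reg}, the operator $zI-K$ with
$z=(k+1)/(k-1)$ is not Fredholm of index zero on $H^s$. Finally,
$(1+z)/(1-z)=-k$ has argument $\pi-\theta=\alpha$.
\end{proof}

\section{Application to transmission problems}

\begin{proof}[Proof of Corollary~\ref{C:trans}]
Let $t=(\pi-\theta)/(2\pi)$, $s=1/2+t$ and $z=(k+1)/(k-1)$. By \eqref{E:kz},
\[
\Bigl|\arg\frac{1+z}{1-z}\Bigr|=\pi-\theta=\pi|1-2s|,
\]
so $z$ does not belong to the open lens in Theorem~\ref{T:lens}. Thus $zI-K$
is invertible on $H^s/\R$, and it is Fredholm of index zero on $H^s$.
Lemma~\ref{L:reg} shows that the solutions of \eqref{E:trans} belong to
$H^{1+t}_{\loc}(O)$, and $1+t=3/2-\theta/(2\pi)$.

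In the elastic case, let $t<t'<1/2$. The proof of Theorem~\ref{T:sharp},
carried out with $t'$, produces a domain, a contrast of argument $-\theta$,
and a solution which is not in $H^{1+t'}_{\loc}(O)$. So the exponent cannot
be increased.
\end{proof}

\appendix

\section{Layer potentials on a Lipschitz domain}\label{S:App}

We state the classical results used above. They rest on the theorem of
Coifman, McIntosh and Meyer \cite{CMM82}, and are due to Verchota \cite{Ve84}
in the harmonic case and to Dahlberg, Kenig and Verchota \cite{DKV88} in the
elastic case. For the theory in the energy space, see \cite{Mc00}. The
statements for intermediate $s$ follow by duality and interpolation. If
$d=2$, we first dilate $\Omega$ so that its diameter is less than $1$. This
does not change the spectrum of $K$.

\begin{enumerate}[(i)]
\item For $0\le s\le1$, the operator $K$ is bounded on $H^s$, the boundary
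operator $S:H^{s-1}\to H^s$ is an isomorphism, and $KS=SK^*$. The form
$\langle f,\overline{Sg}\rangle$ is an equivalent inner product on
$H^{-1/2}$.

\item The potential $S$ maps $H^{-1/2}$ continuously into
$H^1_{\loc}(\RR^d)$, and its weak tractions are
\begin{equation}\label{E:jump}
T_\pm Sf=\tfrac12(\pm I-K^*)f.
\end{equation}
If $f\in L^2$, then the non-tangential maximal functions of $\nabla Sf$ have
$L^2$-norm at most $C\|f\|_{L^2}$. The gradient has non-tangential limits
almost everywhere from both sides, their tangential parts agree, and
\eqref{E:jump} holds almost everywhere. In particular, Rellich's identity is
valid for $Sf$ on both sides of $\Gamma$.

\item The operators $I+K^*$ and $I-K^*$ are invertible on the space $X_0$ of
functions in $L^2$ which annihilate $\R$.
\end{enumerate}

\end{document}
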